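\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\Cor{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Tropical limits in the Dirichlet problem with rounded values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the discrete Dirichlet problem on $h\ZZ^d$, allow only values that are multiples of a step $\delta$, and take the least superharmonic function lying above the boundary data.

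A. Petrosyan conjectured that for $\delta=h$ and a convex domain this function converges, as $h\to0$, to the integer-sloped concave envelope of the data. He proved this in the plane.

We prove the conjecture in every dimension, with the optimal rate $O(h)$ for Lipschitz data. We also find the limits for the other steps $\delta\gg h^2$, and for $\delta=h$ on an arbitrary bounded domain. The proofs rest on a local fact: an integer-valued superharmonic function is exactly affine wherever a flat enough paraboloid touches it from below.
\end{abstract}
\maketitle

\section{Introduction}

{\bf History.} The solution of the discrete Dirichlet problem is the least superharmonic function above the boundary data. It has long been known to approximate the classical solution as the mesh $h$ tends to zero \cite{CFL}. Least supersolutions with \emph{integer} values behave differently. They arise in the Abelian sandpile through the least action principle \cite{FLP}. When the rescaled values are multiples of $h^2$, their limits solve the fully nonlinear equation of Pegden and Smart \cite{PS,LPS}. When they are multiples of $h$, piecewise linear limits appear. Kalinin and Shkolnikov \cite{KS} proved this for small perturbations of the maximal stable sandpile on convex planar domains.

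Petrosyan \cite{P} isolated the effect of rounding in the Dirichlet problem itself. His Conjecture~A says that on a bounded convex domain in $\RR^d$ the least $h\ZZ$-valued supersolution converges to the infimum of the affine functions with integer slopes that dominate the data. He proved it for $d=2$ by an explicit inductive construction of minorants on rectangles. For $d\ge3$ he reduced it to a further conjecture on superharmonic functions in boxes.

{\bf Results.} We prove Conjecture~A in all dimensions, without passing through the second conjecture. For Lipschitz data and value step $\delta$, the distance to the envelope with slopes in $(\delta/h)\ZZ^d$ is $O(\delta+h^2/\delta)$. At $\delta=h$ this is the optimal rate $O(h)$. For $h^2\ll\delta\ll h$ the limit is the ordinary concave envelope.

For $\delta=h$ we then remove all assumptions on the shape of the domain. The limit is the least function above the data that is \emph{locally} concave with integer slopes. Away from the corners of the limit, the discrete solution is exactly affine. As an application, the sandpile theorem of \cite{KS} extends to non-convex bounded domains, in any dimension.

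Two ingredients have earlier sources. Our upper bounds round a tropical function and invoke minimality, as in \cite{KS}. Our lower bounds use the fact that integrality restricts the paraboloids that can touch a superharmonic function from below. Such restrictions underlie \cite{PS,LPS}, and Lemma~\ref{lem_touch} is a $d$-dimensional version of a planar two-step argument of Kalinin \cite[Lemma~2]{K}. We combine it with a lattice variant of the classical inf-convolution (see \cite{LL}).

\section{Main result}

\subsection{Rounded supersolutions}
Points $x,y\in h\ZZ^d$ are neighbors, $x\sim y$, if $|x-y|=h$. For a finite set $E\subset h\ZZ^d$, let $\partial E$ be the set of lattice points outside $E$ with a neighbor in $E$, and put $\overline E=E\cup\partial E$. A function $u$ on $\overline E$ is \emph{superharmonic} if
$$\Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big)\le0\qquad\text{for all }x\in E.$$

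Throughout, $\Omega\subset\RR^d$ is a non-empty bounded open set of diameter $D$. The data $g\colon\RR^d\to\RR$ are bounded and uniformly continuous, with $A=\sup|g|$ and modulus of continuity $\omega\le 2A$. Only the values near $\partial\Omega$ matter, so this covers all data continuous near $\partial\Omega$.

\begin{definition}
For $\delta>0$, the \emph{least $\delta\ZZ$-valued supersolution} on $E$ is the least superharmonic function $u\colon\overline E\to\delta\ZZ$ with $u\ge g$ on $\partial E$. For $E=\Omega_h:=\Omega\cap h\ZZ^d$ we denote it by $u_{h,\delta}$.
\end{definition}

The competing functions include a constant, are closed under minima, and are at least $-A$ by the minimum principle. So the least one exists, and it satisfies $-A\le u\le A+\delta$. We use the parameters
$$\lambda=\delta/h,\qquad \theta=h^2/\delta,$$
and note that $h=\sqrt{\delta\theta}\le\delta+\theta$. Locally uniform convergence of lattice functions means uniform convergence on $K\cap h\ZZ^d$ for each compact $K\subset\Omega$.

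\subsection{Tropical functions}
An affine function $\ell$ is a \emph{support} of $f$ at $x$ if $\ell(x)=f(x)$ and $\ell\ge f$ near $x$. It is \emph{$\lambda$-affine} if its gradient, which we also call its slope, lies in $\lambda\ZZ^d$.

\begin{definition}
A continuous function $f$ on an open set is \emph{tropical} if it has a $1$-affine support at every point. Its \emph{corner locus} $\Cor(f)$ is the set where it is not differentiable.
\end{definition}

\begin{definition}
For convex $\Omega$ and $x\in\Omega$, put
$$\widehat g_\lambda(x)=\inf\{\ell(x):\ \ell\text{ is $\lambda$-affine and }\ell\ge g\text{ on }\partial\Omega\}.$$
Allowing all affine functions gives the concave envelope, denoted by $\widehat g_0$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{th_main}
Let $d\ge1$, let $\Omega$ be convex, and let $K\subset\Omega$ be compact. Then
$$\max_{K\cap h\ZZ^d}\big|u_{h,\delta}-\widehat g_{\delta/h}\big|\longrightarrow0\qquad\text{as }\delta\to0\text{ and }h^2/\delta\to0.$$
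If $g$ is Lipschitz, there is $C=C(\Omega,K,g)$ such that this maximum is at most $C(\delta+h^2/\delta)$ whenever $\delta$ and $h^2/\delta$ are at most $1/C$.
\end{theorem}

The case $\delta=h$ is Conjecture~A of \cite{P}. The rate $O(h)$ cannot be improved: if $g\equiv1$ and $1/h\in\ZZ+\frac12$, then $u_{h,h}\equiv1+h/2$.

\begin{corollary}\label{cor_regimes}
Let $\Omega$ be convex and let $\delta=\delta(h)\to0$ as $h\to0$. Then, locally uniformly:
\begin{enumerate}
\item[(a)] $u_{h,\delta}\to\max_{\partial\Omega}g$ if $\delta/h\to\infty$;
\item[(b)] $u_{h,\delta}\to\widehat g_{\lambda_0}$ if $\delta/h\to\lambda_0\in(0,\infty)$;
\item[(c)] $u_{h,\delta}\to\widehat g_0$ if $\delta/h\to0$ and $\delta/h^2\to\infty$;
\item[(d)] $u_{h,\delta}-w_h\to0$ if $\delta/h^2\to0$, where $w_h$ is the real-valued discrete harmonic function on $\Omega_h$ with boundary values $g$.
\end{enumerate}
\end{corollary}

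\subsection{Arbitrary domains}
The set $\Omega_h$ may miss slits and punctures of a general domain. We therefore use
$$E_h=\{x\in\Omega_h:\ \dist(x,\partial\Omega)>dh\}.$$
All lattice edges issuing from $E_h$ lie in $\Omega$, and $\partial E_h$ lies within $dh$ of $\partial\Omega$.

\begin{theorem}\label{th_general}
Let $\Omega$ be any bounded open set. Among the tropical functions $f$ on $\Omega$ with $\liminf_{x\to a}f(x)\ge g(a)$ for all $a\in\partial\Omega$, there is a least one, $g^*$. The least $h\ZZ$-valued supersolutions on $E_h$ converge to $g^*$ locally uniformly.
\end{theorem}

Thus $g^*$ is an integer-sloped counterpart of the minimal locally concave functions of \cite{SZ}.

\begin{example}
Let $\Omega=(-1,1)^d\setminus\{0\}$, with $g(0)=1$ and $g=0$ on the boundary of the cube. Every competitor is concave along rays from the origin (Lemma~\ref{lem_basic}), so $g^*(x)=1-|x|_\infty$. A single boundary point determines the limit, although for $d\ge2$ it is removable for bounded harmonic functions.
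\end{example}

Now let $P\subset\Omega$ be finite. Place $2d-1$ grains at each site of $E_h$, and one more at a lattice point $p^h$ near each $p\in P$. A site of $E_h$ with at least $2d$ grains topples by sending one grain to each neighbor, and grains reaching $\partial E_h$ are lost. Let $H_h(x)$ be the total number of topplings at $x$, with $H_h=0$ on $\partial E_h$.

\begin{theorem}\label{th_sand}
Let $\Omega$ be any bounded open set. Among the non-negative tropical functions $f$ on $\Omega$ with $P\subset\Cor(f)$, there is a least one, $f_P$. For small $h$ there are lattice points $p^h=p+O(h)$, $p\in P$, at which $\lfloor f_P/h\rfloor$ has negative Laplacian. For any such choice, $hH_h\to f_P$ locally uniformly.
\end{theorem}

For bounded convex planar domains this is, up to the placement of the sinks, proved in \cite{KS}, where the condition on $p^h$ is called proper rounding.

\begin{theorem}\label{th_exact}
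Let $(u_h,f)$ be $(u_{h,h},\widehat g_1)$ from Theorem~\ref{th_main}, or the supersolutions and their limit from Theorem~\ref{th_general}, or $(hH_h,f_P)$. For every compact $K\subset\Omega$ there are $r_h\to0$ such that, for small $h$:
\begin{enumerate}
\item[(a)] if $x\in K\cap h\ZZ^d$ and $\dist(x,\Cor(f))>r_h$, then $u_h-f$ has the same value at $x$ and at all its neighbors;
\item[(b)] every point of $\Cor(f)\cap K$ is within $r_h$ of a lattice point where $\Delta u_h<0$.
\end{enumerate}
In the first case, if $g$ is Lipschitz, one can take $r_h=O(h)$.
\end{theorem}

\section{A non-technical overview}

\subsection{The simplest example: a segment}
Let $\Omega=(0,1)$, $g(0)=0$, $g(1)=3/2$ and $\delta=h$. A supersolution is a concave sequence with integer slopes, so it cannot follow the line of slope $3/2$. The best it can do is to rise with slope $2$ and then with slope $1$. The limit is $\min(2x,x+\frac12)$.

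\subsection{A harmonic function on a square}
Let $\Omega=(0,1)^2$, let $g=x_1x_2$ on $\overline\Omega$, and let $1/h$ be an integer. For $\delta=h^2$ the function $x_1x_2$ is discrete harmonic and takes admissible values, so it is the solution. For $h^2\ll\delta\le h$ with $h/\delta\in\ZZ$, Theorem~\ref{th_main} gives the limit $\min(x_1,x_2)$. The difference is that $x_1x_2$ is convex along a diagonal. A small positive curvature cannot be compensated by a small negative one, because the second differences are quantized.

\subsection{Summary of the strategy}
Work in lattice units and push a paraboloid of small fixed curvature up to the graph of a supersolution. At the contact point each second difference is an integer greater than $-1$, and their sum is at most $0$. So they all vanish, and the function is affine nearby, with an integer slope.

As the paraboloid slides under the graph, the height of its vertex is therefore a tropical function plus a periodic ripple, which we subtract. This description holds until the contact point reaches the boundary, where the paraboloid meets the data. Following it along all rays from an interior point, we find that a single integer-sloped affine function nearly dominates all the data. This is the lower bound.

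\section{Rounded tropical functions and the upper bound}

\begin{lemma}\label{lem_basic}
Let $O\subset\RR^d$ be open.
\begin{enumerate}
\item[(a)] A continuous function on an open interval with a support at every point is concave. Hence, if a continuous $f$ has a support at every point of $O$, then a support at $x$ dominates $f$ on every segment in $O$ containing $x$. Its slope has norm at most $r^{-1}\osc_{B(x,r)}f$ whenever $B(x,r)\subset O$.
\item[(b)] On a ball with closure in $O$, a tropical function $f$ is a minimum of finitely many $1$-affine functions. In particular, $p\in\Cor(f)$ if and only if $f$ has two supports at $p$ with distinct integer slopes, and $f$ is affine on every ball in $O\setminus\Cor(f)$.
\item[(c)] A uniformly bounded sequence of tropical functions on $O$ has a subsequence converging locally uniformly to a tropical function. A point lying in all their corner loci lies in the corner locus of the limit.
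\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f$ minus a chord has a negative minimum between the endpoints. At a minimizer, the support minus the chord has a local minimum, so it is constant. Then nearby points are minimizers too. The set of minimizers is thus open and closed, and contains the endpoints, which is absurd. For the slope bound, move from $x$ in the direction opposite to the slope.

(b) By (a), the supports at points of the ball have bounded slopes and dominate $f$ on the ball. Two of them with the same slope therefore coincide.

(c) On a given ball the minima in (b) involve a fixed finite set of slopes and bounded constant terms. Pass to a subsequence along which these converge. Two supports at $p$ with distinct integer slopes survive in the limit. A diagonal argument over countably many balls finishes the proof.
\end{proof}

\begin{lemma}\label{lem_round}
If $f$ is tropical on $\Omega$, then $h\lceil f/h\rceil$ and $h\lfloor f/h\rfloor$ are superharmonic on $E_h$.
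\end{lemma}

\begin{proof}
Let $m\in\ZZ^d$ be the slope of a support at $x\in E_h$. By Lemma~\ref{lem_basic}(a), $f(x\pm he_i)\le f(x)\pm hm_i$. These inequalities survive rounding. Add them up.
\end{proof}

For the rest of this section $\Omega$ is convex, $K\subset\Omega$ is compact, and $\rho=\dist(K,\partial\Omega)$. We can write
\begin{equation}\label{eq_phi}
\widehat g_\lambda(x)=\inf_{m\in\lambda\ZZ^d}\varphi_x(m),\qquad \varphi_x(m)=\max_{a\in\partial\Omega}\big(g(a)+m\cdot(x-a)\big).
\end{equation}
For $x\in K$ we have $\varphi_x(0)\le A$ and $\varphi_x(m)\ge-A+\rho|m|$. So the infimum is attained at some $m$ with $|m|\le2A/\rho$, and the same holds for $\widehat g_0$. In particular $\widehat g_1$ is tropical.

\begin{proposition}\label{prop_upper}
On $K\cap h\ZZ^d$ we have $u_{h,\delta}\le\widehat g_\lambda+2Ah/\rho+\omega(h)+\delta$.
\end{proposition}

\begin{proof}
Let $\ell$ be the $\lambda$-affine function realizing $\widehat g_\lambda(x)$, with slope $m$. Every point of $\partial\Omega_h$ is within $h$ of $\partial\Omega$, so $\ell+|m|h+\omega(h)\ge g$ on $\partial\Omega_h$. Since $m\cdot z\in\delta\ZZ$ for $z\in h\ZZ^d$, rounding this function up to $\delta\ZZ$ only changes its constant term. The result is a supersolution, so it dominates $u_{h,\delta}$.
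\end{proof}

\section{Regularization of superharmonic functions}

Put $q=d+3$. Given a non-empty finite $E\subset h\ZZ^d$ and a superharmonic $u\colon\overline E\to\delta\ZZ$, define for $x\in\RR^d$
\begin{equation}\label{eq_v}
v(x)=\min_{z\in\overline E}\Big(u(z)+\frac{|x-z|^2}{2q\theta}\Big)-\frac{\dist(x,h\ZZ^d)^2}{2q\theta}.
\end{equation}
The function $v$ is continuous and grows quadratically at infinity. Clearly
\begin{equation}\label{eq_vbounds}
v\ge\min u,\qquad v(x)\le u(z)\ \text{ if $z\in\overline E$ is a lattice point nearest to $x$}.
\end{equation}

\begin{proposition}\label{prop_key}
At every $x\in\RR^d$ at least one of the following holds:
\begin{enumerate}
\item[(i)] $v$ has a $\lambda$-affine support at $x$;
\item[(ii)] there is $y\in\partial E$ with $\displaystyle v(x)\ge u(y)+\frac{|x-y|^2}{2q\theta}-2\delta$.
\end{enumerate}
\end{proposition}

All our lower bounds come from this statement. It is proved in Section~\ref{sec_touch}.

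\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Proposition~\ref{prop_upper} gives the upper bound. For the lower bound, let $v$ be given by \eqref{eq_v} for $u=u_{h,\delta}$, and let $Z$ be the closed set where (ii) holds. Fix $x_0\in K\cap h\ZZ^d$. We assume that $\delta\le1$ and that $\theta$ is small in terms of $d$, $A$ and $\rho$.

On the closed ball of radius $\rho/2$ about $x_0$ we have $-A\le v\le A+1$, by \eqref{eq_vbounds}. At a point of $Z$ in this ball we would have $v\ge-A-2+\rho^2/(8q\theta)>A+1$. So the ball misses $Z$. By Proposition~\ref{prop_key} and Lemma~\ref{lem_basic}(a), $v$ has a $\lambda$-affine support $\ell$ at $x_0$, with
$$|\nabla\ell|\le M:=2(2A+1)/\rho.$$
We show that $\ell$ almost dominates $g$ on $\partial\Omega$.

Fix $a\in\partial\Omega$ and follow the ray from $x_0$ through $a$. Until the ray meets $Z$, the function $v$ is concave along it and lies below $\ell$. Since $v$ grows quadratically, the ray does meet $Z$. Let $b$ be its first point in $Z$, let $y\in\partial\Omega_h$ be given by (ii) at $b$, and put $r=|b-y|$. Then
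\begin{equation}\label{eq_b}
\ell(b)\ge v(b)\ge g(y)+\frac{r^2}{2q\theta}-2\delta.
\end{equation}

Write $b=x_0+s(a-x_0)$. Recall that $\Omega$ is convex and contains $B(x_0,\rho)$. If $s\le1$, it contains $B(b,(1-s)\rho)$. If $s>1$, it is disjoint from $B(b,(s-1)\rho)$, for otherwise $a$ would lie on a segment between two points of $\Omega$. In both cases
$$|1-s|\rho\le\dist(b,\partial\Omega)\le r+h.$$
Since $|a-b|\le|1-s|D$, both $|a-b|$ and $|a-y|$ are at most $C_1(r+h)$, where $C_1=1+D/\rho$. Now \eqref{eq_b} gives $\ell(a)\ge g(a)-\eta$, with
$$\eta=2\delta+\sup_{r\ge0}\Big[\omega\big(C_1(r+h)\big)+MC_1(r+h)-\frac{r^2}{2q\theta}\Big].$$
The number $\eta$ does not depend on $a$ or $x_0$. So $\ell+\eta$ competes in the definition of $\widehat g_\lambda$, and
$$\widehat g_\lambda(x_0)\le\ell(x_0)+\eta=v(x_0)+\eta\le u_{h,\delta}(x_0)+\eta.$$

For small $\theta$ the expression in square brackets is negative when $r\ge\theta^{1/3}$. Hence $\eta\to0$ as $\delta,\theta\to0$. If $g$ is $\Lambda$-Lipschitz and $C_2=(\Lambda+M)C_1$, then
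$$\eta\le2\delta+C_2h+qC_2^2\theta/2=O(\delta+\theta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_regimes}]
The function $\varphi_x$ in \eqref{eq_phi} is $D$-Lipschitz, and for $x\in K$ only slopes $|m|\le2A/\rho$ matter. So $\widehat g_\lambda|_K$ depends continuously on $\lambda\in[0,\infty)$ in the uniform norm, and equals $\max_{\partial\Omega}g$ for $\lambda>2A/\rho$. With Theorem~\ref{th_main} this gives (a), (b) and (c).

For (d), the minimum principle gives $u_{h,\delta}\ge w_h$. Fix $x_*\in\Omega$. The function
$$w_h+\theta^{-1}\big((D+h)^2-|x-x_*|^2\big)$$
dominates $g$ on $\partial\Omega_h$ and has Laplacian $-2d\delta$. Rounding it up to $\delta\ZZ$ raises the Laplacian by at most $2d\delta$. Thus $u_{h,\delta}\le w_h+(D+h)^2/\theta+\delta$, and $\theta\to\infty$.
\end{proof}

\section{Touching by paraboloids}\label{sec_touch}

The substitution $U(z)=u(hz)/\delta$, $V(x)=v(hx)/\delta$ reduces Proposition~\ref{prop_key} to the case $h=\delta=1$. So let $U\colon\overline E\to\ZZ$ be superharmonic, with $E\subset\ZZ^d$, and put $Q=\{-1,0,1\}^d$.

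\begin{lemma}\label{lem_touch}
Let $z\in E$ and $\xi\in\RR^d$. Suppose that
\begin{equation}\label{eq_touch}
U(z+w)\ge U(z)+\xi\cdot w-\frac{|w|^2}{2q}\qquad\text{whenever }z+w\in\overline E.
\end{equation}
Then there is $m\in\ZZ^d$ with $|m-\xi|_\infty\le1/(2q)$ such that $U(z+w)=U(z)+m\cdot w$ along every lattice path in $z+Q$ that starts at $z$ and has all its vertices, except possibly the last, in $E$.
\end{lemma}

\begin{proof}
By \eqref{eq_touch}, each integer $U(z+e_i)+U(z-e_i)-2U(z)$ is at least $-1/q$, hence non-negative. Their sum is $\Delta U(z)\le0$, so they all vanish. Put
$$m_i=U(z+e_i)-U(z)=U(z)-U(z-e_i).$$
Taking $w=\pm e_i$ in \eqref{eq_touch} gives $|m_i-\xi_i|\le1/(2q)$.

The function $G(w)=U(z+w)-U(z)-m\cdot w$ is integer-valued and superharmonic. If $w$ lies in $Q$ or has a neighbor in $Q$, and $z+w\in\overline E$, then
$$G(w)\ge-\frac{|w|_1+|w|^2}{2q}\ge-\frac{(d+1)+(d+3)}{2(d+3)}>-1,$$
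so $G(w)\ge0$. Consequently, if $G(w)=0$ for some $w\in Q$ with $z+w\in E$, then superharmonicity forces $G=0$ at all neighbors of $w$. Start from $G(0)=0$ and proceed along the path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
Let $z$ attain the minimum in \eqref{eq_v} at $x$. The subtracted term is at most $d/(8q)$, so (ii) holds with $y=z$ if $z\in\partial E$.

Let $z\in E$. The minimality of $z$ is exactly \eqref{eq_touch} with $\xi=(x-z)/q$. The vector $m$ of Lemma~\ref{lem_touch} then satisfies
\begin{equation}\label{eq_near}
|x-qm-z|_\infty\le\tfrac12.
\end{equation}
Put $L(x')=U(z)+m\cdot(x'-z)$.

Suppose first that $z+Q\not\subset E$. Follow a path in $z+Q$ from $z$ until it first leaves $E$, at a point $y=z+w\in\partial E$. By the lemma, $U(y)=L(y)$. Hence
$$U(y)+\frac{|x-y|^2}{2q}-U(z)-\frac{|x-z|^2}{2q}=(m-\xi)\cdot w+\frac{|w|^2}{2q}\le\frac dq.$$
Since $d/q+d/(8q)<2$, we get (ii).

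Suppose now that $z+Q\subset E$, so that $U=L$ on $z+Q$. For all $x'$ and $z'$,
\begin{equation}\label{eq_square}
L(z')+\frac{|x'-z'|^2}{2q}=L(x')-\frac{q|m|^2}2+\frac{|x'-qm-z'|^2}{2q}.
\end{equation}
Let $|x'-x|_\infty\le\frac12$. By \eqref{eq_near}, some lattice point $z'$ nearest to $x'-qm$ lies in $z+Q$. As $qm\in\ZZ^d$, we have $|x'-qm-z'|=\dist(x',\ZZ^d)$. Using this $z'$ in \eqref{eq_v}, we obtain from \eqref{eq_square}
$$V(x')\le L(x')-q|m|^2/2.$$
For $x'=x$ we may take $z'=z$, again by \eqref{eq_near}, and then equality holds. So $L-q|m|^2/2$ is a support of $V$ at $x$, which is (i).
\end{proof}

\section{Interior rigidity and the corner locus}

\begin{proposition}\label{prop_interior}
For every $M\ge0$ there are $n_0$ and $C$, depending only on $d$ and $M$, with the following property. Let $n\ge n_0$ and $E=\ZZ^d\cap B(0,n)$, and let $U\colon\overline E\to\ZZ$ be superharmonic with $\osc U\le Mn$.
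\begin{enumerate}
\item[(a)] There is a $4M$-Lipschitz tropical function $V$ on $B(0,n/2)$ with $V\le U\le V+C$ at the lattice points of this ball.
\item[(b)] If $M\le1/5$, then $U$ is constant on $B(0,n/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $V$ by \eqref{eq_v} with $h=\delta=1$. On $B(0,3n/4)$ we have $\min U\le V\le\max U$. Alternative (ii) would give $n^2/(32q)-2\le Mn$ there, which is false for large $n$. So $V$ is tropical on that ball, and by Lemma~\ref{lem_basic}(a) its slopes on $B(0,n/2)$ have norm at most $4M$. Also $V\le U$ at lattice points, by \eqref{eq_vbounds}.

Let $x\in B(0,n/2)$ be a lattice point. Since (ii) fails at $x$, we are in the last case of the proof of Proposition~\ref{prop_key}. Take $z$ and $m$ from there, so that $|m|\le4M$. By \eqref{eq_near}, $z=x-qm$. Thus $\xi=m$ and $V(x)=U(z)+q|m|^2/2$.

The function $G(w)=U(z+w)-U(z)-m\cdot w$ vanishes at $0$ and is at least $-|w|^2/(2q)$. Put $R=q|m|_1$. For large $n$, the function $G+(R+1)^2/(2q)$ is non-negative and superharmonic on $\{|w|_1\le R+1\}$. Its value therefore grows by a factor of at most $2d$ at each step of a shortest path from $0$ to $qm$. We conclude that
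$$U(x)-V(x)=\frac{q|m|^2}2+G(qm)\le\frac{q|m|^2}2+(2d)^R\,\frac{(R+1)^2}{2q}\le C.$$

If $M\le1/5$, all the integer slopes vanish. Then $V$ is constant on $B(0,n/2)$, and $z=x$ gives $U(x)=V(x)$.
\end{proof}

\begin{corollary}\label{cor_compact}
Let $u_h\colon\overline{E_h}\to h\ZZ$ be uniformly bounded superharmonic functions. Every sequence $h\to0$ has a subsequence along which $u_h$ converges locally uniformly on $\Omega$ to a tropical function.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_interior}(a), each point of $\Omega$ lies in a ball, independent of $h$, on which $u_h$ is within $O(h)$ of a tropical function. Apply Lemma~\ref{lem_basic}(c) and a diagonal argument.
\end{proof}

\begin{lemma}\label{lem_stable}
Let $f$ be tropical and $\Lambda$-Lipschitz on $B=B(p,r)$. Let $u\colon B\cap h\ZZ^d\to h\ZZ$ satisfy $|u-f|\le\eta$, and be superharmonic at every point whose neighbors lie in $B$. There is $C=C(d,\Lambda)$ such that, if $r\ge C(\eta+h)$, then:
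\begin{enumerate}
\item[(a)] if $f$ is affine on $B$, then $u-f$ is constant on $B(p,r/8)\cap h\ZZ^d$;
\item[(b)] if $p\in\Cor(f)$, then $\Delta u<0$ at some lattice point of $B(p,r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a lattice point nearest to $p$. For (a), apply Proposition~\ref{prop_interior}(b) to $(u(x)-\nabla f\cdot x)/h$ on $B(z,r/2)$. Here $n=r/(2h)$, and the oscillation is at most $2\eta/h\le n/5$.

For (b), take supports $\ell_1,\ell_2$ of $f$ at $p$ whose integer slopes differ in the $i$-th coordinate. Put $s=h\lfloor r/(4dh)\rfloor$. Let $X$ be the point where simple random walk from $z$ first reaches the boundary of the cube $z+[-s,s]^d$. The law of $X-z$ is invariant under permutations and sign changes of the coordinates. Hence
$$\EE|\ell_1(X)-\ell_2(X)|\ge\EE|X_i-z_i|\ge s/d.$$
Suppose that $u$ is harmonic on $B(p,r/2)$. Then $u(z)=\EE u(X)$. Since $f\le\frac12(\ell_1+\ell_2)-\frac12|\ell_1-\ell_2|$ on $B$, we get
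$$f(p)-\Lambda h\sqrt d-\eta\le u(z)\le f(p)+\Lambda h\sqrt d-\frac s{2d}+\eta.$$
This is false if $C$ is large.
\end{proof}

\section{Arbitrary domains and sandpiles}

\begin{proof}[Proof of Theorem~\ref{th_general}]
Let $u_h$ be the least $h\ZZ$-valued supersolution on $E_h$, and let $\mathcal F$ be the class of competitors in the theorem. By Corollary~\ref{cor_compact}, it suffices to show that any locally uniform limit $f_*$ of a sequence $u_h$ is the least element of $\mathcal F$.

Let $f\in\mathcal F$ and $\eta>0$. By compactness of $\partial\Omega$, we have $f+\eta\ge g$ on $\partial E_h$ for small $h$. By Lemma~\ref{lem_round}, $u_h\le h\lceil(f+\eta)/h\rceil$. Hence $f_*\le f$.

It remains to show that $f_*\in\mathcal F$. Fix $a\in\partial\Omega$ and $\gamma<g(a)$, and choose $r>0$ with $g\ge\gamma$ on $B(a,3r)$. Put $\gamma_h=h\lfloor\gamma/h\rfloor$ and define
$$\tilde u_h=\min(u_h,\gamma_h)\ \text{ on }E_h,\qquad \tilde u_h=\gamma_h\ \text{ on }h\ZZ^d\setminus E_h.$$
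For small $h$ this function is superharmonic at every lattice point $x\in B(a,2r)$. Indeed, if $\tilde u_h(x)=\gamma_h$, then $x$ is a maximum point. Otherwise $x\in E_h$ and $\tilde u_h(x)=u_h(x)$, while $\tilde u_h\le u_h$ at all neighbors of $x$, because $u_h\ge\gamma$ on $\partial E_h\cap B(a,3r)$.

A lattice point $a_h$ nearest to $a$ is not in $E_h$, so $\tilde u_h(a_h)=\gamma_h$. Apply Proposition~\ref{prop_interior}(a) to $\tilde u_h/h$ on $B(a_h,r)$, with $n=r/h$ and $M=2A/r$. It gives
$$u_h(x)\ge\tilde u_h(x)\ge\gamma_h-C(|x-a_h|+h)\qquad\text{for }x\in E_h\cap B(a_h,r/2),$$
with $C$ independent of $h$. Thus $f_*(x)\ge\gamma-C|x-a|$ on $\Omega\cap B(a,r/2)$. Let $x\to a$ and then $\gamma\uparrow g(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sand}]
The class of competitors contains the bounded function $f_0(x)=\sum_{p\in P}(D-|x_1-p_1|)$. It is closed under minima, since a support at $p$ of the function that is smaller at $p$ is a support of the minimum. Choose a decreasing sequence of competitors below $f_0$ that converges to the infimum of the class on a countable dense set. By Lemma~\ref{lem_basic}(c), its limit $f_P$ is a competitor. By continuity it is the least one.

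The function $h\lfloor f_P/h\rfloor$ is superharmonic by Lemma~\ref{lem_round}. Lemma~\ref{lem_stable}(b) with $\eta=h$ provides the points $p^h$, which are distinct for small $h$.

The least action principle \cite{FLP} states that $H_h$ is the least function $W\colon\overline{E_h}\to\ZZ_{\ge0}$ with $\Delta W\le-\sum_{p\in P}\mathbf 1_{p^h}$ on $E_h$. The function $\lfloor f_P/h\rfloor$ is such a function, so $0\le hH_h\le f_P$.

Let $f$ be a subsequential limit of $hH_h$, as in Corollary~\ref{cor_compact}. Suppose that $f$ is affine near some $p\in P$. By Lemma~\ref{lem_stable}(a), $H_h$ is then affine on a fixed neighborhood of $p$ for small $h$ in the subsequence. This contradicts $\Delta H_h(p^h)\le-1$. So $f$ is a competitor, and $f\le f_P$ forces $f=f_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_exact}]
Let $\eta_h$ be the maximum of $|u_h-f|$ on a fixed compact neighborhood of $K$ in $\Omega$. By Theorems~\ref{th_main}--\ref{th_sand}, $\eta_h\to0$, and $\eta_h=O(h)$ in the first case when $g$ is Lipschitz. Apply Lemma~\ref{lem_stable} with $r=r_h=C(\eta_h+h)$, taking $C>8$ large enough.
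\end{proof}

\section{Discussion}

\subsection{Other operators}
Replace $\Delta$ by
$$\sum_{i=1}^d a_i(x)\big(u(x+he_i)+u(x-he_i)-2u(x)\big),$$
with arbitrary positive weights $a_i(x)$, which may depend on $h$. Affine functions remain harmonic, the minimum principle holds, and the proof of Lemma~\ref{lem_touch} is unchanged. So Theorem~\ref{th_main} holds with the same limit and the same constants, without any uniform ellipticity.

\subsection{The critical step}
Corollary~\ref{cor_regimes} leaves out steps $\delta$ comparable to $h^2$. In that regime our paraboloids no longer concentrate at a point, and the relevant theory is that of \cite{PS,LPS}. The example $x_1x_2$ shows that the conclusion of Theorem~\ref{th_main} fails there. We do not know whether the term $h^2/\delta$ in the error bound is sharp for $h^2\ll\delta\ll h$.

\subsection{Smaller steps on non-convex domains}
For $h^2\ll\delta\ll h$ and a Lipschitz domain, we expect the limit to be the least locally concave function above the data. Proposition~\ref{prop_key} applies in this range. What we lack is an upper bound near the non-convex part of the boundary.

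\end{document}
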